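\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\La{\Lambda} \def\la{\lambda}
\def\cU{{\cal U}} \def\cM{{\cal M}} \def\cP{{\cal P}} \def\id{\operatorname{id}}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[lemm]{Remarks}

\title{Center surfaces for generic horseshoes: a sharp dimension criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study horseshoes, in any dimension, whose weakest stable and unstable directions are one-dimensional. For a $C^1$-open and dense set of diffeomorphisms, we show that such a horseshoe lies in a locally invariant center surface if and only if its stable and unstable Bowen dimensions are both smaller than one. The criterion fails in the $C^2$-topology.
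\end{abstract}

\section{Introduction}

When does a piece of dynamics live in a manifold of smaller dimension? For a partially hyperbolic set, Bonatti and Crovisier~\cite{BC} gave a geometric answer: a center manifold exists exactly when the set has no \emph{strong connection}, that is, when no strong stable or strong unstable leaf contains two of its points. Their main motivation was to know whether strong connections can be removed by a perturbation.

This problem is already delicate for a horseshoe. Seen along the strong stable leaves, a stable slice of the horseshoe looks like the limit set of an iterated function system with overlaps, and there may be uncountably many connections. We show that, in the $C^1$-topology, two numbers decide whether all of them can be removed.

\subsection{Main result}

A \emph{horseshoe} of a diffeomorphism $f$ of a closed manifold is a transitive, locally maximal hyperbolic set $\La$ which is a Cantor set. We say that it has \emph{weak directions} if its hyperbolic splitting refines into a dominated splitting
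$$E^s\oplus E^u=(E^{ss}\oplus E^{ws})\oplus(E^{wu}\oplus E^{uu}),\qquad \dim E^{ws}=\dim E^{wu}=1.$$
The bundles $E^{ss},E^{uu}$ have any dimension, possibly zero. The \emph{Bowen dimensions} $d^s,d^u$ are defined, using the topological pressure $P$ on $\La$, by
$$P\big(d^s\log\|Df|_{E^{ws}}\|\big)=0,\qquad P\big(-d^u\log\|Df|_{E^{wu}}\|\big)=0.$$
A \emph{center surface} is a compact $C^1$-surface $S$ with boundary which contains $\La$ in its interior, is tangent to $E^{ws}\oplus E^{wu}$ along $\La$, and is such that $S\cap f(S)$ is a neighborhood of $\La$ in $S$.

For $g$ in a $C^1$-open neighborhood $\cU$ of $f$, the horseshoe has a continuation $\La_g$ with weak directions. Its Bowen dimensions $d^s(g),d^u(g)$ are continuous in $g$.

\begin{maintheo}
Let $\La$ be a horseshoe with weak directions. For every $g$ in an open and dense subset of $\cU$, the following properties are equivalent.
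\begin{enumerate}
\item $\La_g$ has a center surface.
\item $\La_g$ has no strong connection.
\item $d^s(g)<1$ and $d^u(g)<1$.
\end{enumerate}
\end{maintheo}

\begin{rems}
\begin{enumerate}
\item The equivalence $1\Leftrightarrow2$ is the theorem of~\cite{BC}, and $2\Rightarrow3$ follows from a length estimate. The new implication is $3\Rightarrow2$.
\item It is not a consequence of general position. The pairs of points of $\La$ in a common stable manifold form a set of expected dimension $2d^s+d^u$, which can be close to $3$, and a strong stable connection is only one equation.
\item The conclusion concerns the whole horseshoe. We assume neither conformality nor bunching of the strong bundles.
\end{enumerate}
\end{rems}

We call $\La$ \emph{affine} if it is covered by finitely many disjoint charts in which the four bundles are constant coordinate subspaces and $f$ is locally affine near $\La$. The implication $3\Rightarrow 2$ combines two perturbation results.

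\begin{theo}\label{t.affine}
If $d^s<1$ and $d^u<1$, then $f$ is a $C^1$-limit of smooth diffeomorphisms $g$ such that $\La_g$ is affine.
\end{theo}

\begin{theo}\label{t.separate}
If $f$ is smooth, $\La$ is affine and $d^s<1$, then $f$ is a $C^1$-limit of diffeomorphisms $g$ such that $\La_g$ has no strong stable connection.
\end{theo}

\subsection{Consequences and related work}

\paragraph{Generic dynamics.}
The criterion applies to all horseshoes at once.

\begin{coro}\label{c.generic}
For a $C^1$-generic diffeomorphism, a horseshoe with weak directions has a center surface if and only if $d^s<1$ and $d^u<1$.
\end{coro}

In connection with Palis' conjecture, \cite{BC} asks whether a homoclinic class with one-dimensional center can be perturbed so as to have either a strong connection at a periodic point or, robustly, none at all. Crovisier and Pujals~\cite{CP} treated quasi-attractors. Yang and Yang~\cite{YY} have announced a proof of Palis' conjecture in which connections are excluded for non-hyperbolic classes far from homoclinic bifurcations. For horseshoes in dimension three, the Main Theorem tells exactly when the second alternative can be reached. Our results are limited to hyperbolic sets. In particular they do not settle Bonatti's finiteness conjecture, discussed in~\cite{YY}.

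\paragraph{Higher regularity.}
The $C^1$-topology is essential, both for the perturbation and for the surface.

\begin{prop}\label{p.examples}
On any three-manifold there exist:
\begin{enumerate}
\item a $C^2$-open set of diffeomorphisms having a horseshoe with weak directions, with $d^s,d^u<1$, and with a strong stable connection;
\item a $C^2$-open set of diffeomorphisms having a horseshoe which has a center surface but lies in no $C^2$-surface.
\end{enumerate}
\end{prop}

The second item is elementary. For $r\geq2$ it answers negatively the question, raised in~\cite{BC}, whether a center manifold can be made smooth by a $C^r$-small perturbation.

\paragraph{Geometry of horseshoes.}
Moreira~\cite{Mo} proved that two regular Cantor sets of the line can be made disjoint by a $C^1$-perturbation. Theorem~\ref{t.separate} is an analogue for self-intersections: here the sets to be separated have overlaps themselves, and they cannot be perturbed independently. Above the threshold, Moreira and Silva~\cite{MS} showed that projections of typical stable slices robustly contain intervals. Avila, Crovisier and Wilkinson~\cite{ACW} linearize a sub-horseshoe of almost full entropy. Theorem~\ref{t.affine} linearizes the whole set, under our hypothesis on dimensions.

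\subsection{Strategy of the proof and structure of the paper}

After the preliminaries of Section~\ref{s.prelim}, the proof has three steps.
\begin{itemize}
\item[--] In Section~\ref{s.count}, random translations ensure that few branches of the horseshoe come close to any one strong leaf. Many connections may remain.
\item[--] In Section~\ref{s.affine}, we deduce that the horseshoe splits into small, well separated pieces, and we linearize on each piece.
\item[--] In Section~\ref{s.separate}, we compress the stable slices into very short intervals at selected times, and we place these intervals so that different branches never meet.
\end{itemize}
Section~\ref{s.conseq} contains the proofs of the statements above.

Several ideas are borrowed. Random translations go back to Falconer~\cite{Fa}. The plan of first bounding the multiplicity of intersections, and then enlarging gaps slowly along a long piece of orbit, is Moreira's~\cite{Mo}. The comparison of sizes and gaps in Section~\ref{s.affine} is similar to the estimate announced in~\cite{YY} for one-dimensional strong bundles. Section~\ref{s.separate} uses a quantitative form of Krieger's marker lemma~\cite{Kr} and a variant of Linial's local coloring argument~\cite{Li}.

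\section{Preliminaries}\label{s.prelim}

We use the Main Theorem of~\cite{BC} and its corollaries in the following form.

\begin{theo*}[Bonatti--Crovisier]
A compact invariant set with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$, where one strong bundle may be trivial, lies in a locally invariant $C^1$-submanifold tangent to $E^c$ if and only if it has no strong connection. In this case, for every $C^1$-close diffeomorphism, the maximal invariant set of a fixed neighborhood lies in a $C^1$-close submanifold.
\end{theo*}

In particular, having no strong stable connection is an open condition in $\cU$, and so is having no strong unstable connection.

\subsection{Coding and standard estimates}

In this section $f$ is $C^2$. Since $\La$ is a Cantor set, we identify one of its neighborhoods with an open subset of a Euclidean space. We code $\La$ by a Markov partition into small disjoint rectangles, and we use the coding to identify $\La$ with its continuations.

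The \emph{future} of a point is the sequence of its letters at the positions $n\geq0$, and its \emph{past} is the sequence at the positions $n<0$. Let $\La^s(x)$ be the set of points with the same future as $x$. A \emph{stable cylinder} consists of the points of $\La^s(x)$ whose past ends with a given word. All words are assumed admissible.

Let $\xi$ be a continuous field of unit covectors on $\La$ vanishing on $E^{ss}\oplus E^u$. Define $a_n(x)$ by
$$\xi(f^nx)\circ Df^n(x)=a_n(x)\,\xi(x).$$
Then $|a_n|$ is comparable with $\|Df^n|_{E^{ws}}\|$. For a word $w$ of length $n$, let $\la(w)$ be the maximum of $|a_n(x)|$ over the points whose future begins with $w$. We also call $\la(w)$ the \emph{size} of a stable cylinder defined by $w$.

The letters $C>1$, $\theta\in(0,1)$, $\alpha\in(0,1)$ denote constants which may change from line to line. They are uniform on a $C^2$-neighborhood of $f$ (on a $C^3$-neighborhood in Section~\ref{s.count}). The following facts are classical; see~\cite{HPS,KH}.
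\begin{itemize}
\item[--] The four bundles and $\xi$ are $\alpha$-H\"older. Two points are $C\theta^n$-close if their letters agree on $[-n,n]$, and $e^{-C(n+1)}$-apart otherwise.
\item[--] $\|Df^n|_{E^s(x)}\|\leq C|a_n(x)|$, and $|f^ny-f^nx|\leq C|a_n(x)|\,|y-x|$ for $y\in\La^s(x)$. So a stable cylinder of size $r$ has diameter at most $Cr$.
\item[--] If $w$ has length $n$, then $e^{-Cn}\leq\la(w)\leq C\theta^n$, and $\la(w)\leq C|a_n(x)|$ when the future of $x$ begins with $w$. Moreover $C^{-1}\la(w)\la(w')\leq\la(ww')\leq\la(w)\la(w')$.
\end{itemize}
When $d^s<1$ we fix $d\in(d^s,1)$. Then $\sum_w\la(w)^d<\infty$, so that
\begin{equation}\label{e.words}
\#\{w:\ \la(w)\geq r\}\leq Cr^{-d}.
\end{equation}

\subsection{The distance between strong stable leaves}

For $y\in\La^s(x)$ put $v_n=f^ny-f^nx$ and $\pi_n=a_n(x)^{-1}\xi(f^nx)v_n$. Then
\begin{equation}\label{e.series}
\pi_{n+1}-\pi_n=a_{n+1}(x)^{-1}\,\xi(f^{n+1}x)\big(v_{n+1}-Df(f^nx)v_n\big)=O(\theta^n|y-x|^2).
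\end{equation}
Hence $\pi_n$ has a limit $\pi(x,y)$. The ratio $a_n(y)/a_n(x)$ also converges exponentially fast, to a number $\kappa(x,y)$ with $C^{-1}\leq|\kappa|\leq C$.

\begin{lemm}\label{l.pi}
For $y,z\in\La^s(x)$:
\begin{enumerate}
\item $\pi(f^nx,f^ny)=a_n(x)\pi(x,y)$ and $\pi(x,z)-\pi(x,y)=\kappa(x,y)\pi(y,z)$.
\item $\pi(x,y)=0$ if and only if $y\in W^{ss}(x)$.
\item $\pi(x,y)$ changes by at most $C\theta^n$ if the common future is modified after the position $n$. It changes by at most $C\varepsilon^\alpha$ under a perturbation of $C^2$-size $\varepsilon$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first item follows from the definition and from $|\xi(f^nx)-\xi(f^ny)|\leq C\theta^n$.

If $y\in W^{ss}(x)$, then $|v_n|=o(|a_n(x)|)$, so $\pi(x,y)=0$. Conversely, if $\pi(x,y)=0$, the first item and~\eqref{e.series} give $\xi(f^nx)v_n=O(|v_n|^2)$. The $E^u$-component of $v_n$ is also $O(|v_n|^2)$. So $v_n$ becomes tangent to $E^{ss}$ and decays at the strong stable rate, which characterizes $W^{ss}(x)$.

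Finally, the two modifications in the last item change $\pi_k$ by at most $Ce^{Ck}\theta^{n}$ and $Ce^{Ck}\varepsilon^\alpha$. As $|\pi-\pi_k|\leq C\theta^k$, it suffices to take for $k$ a small multiple of $n$, or of $|\log\varepsilon|$.
\end{proof}

\subsection{The dimension obstruction}

\begin{lemm}\label{l.necessary}
If $f$ is $C^2$ and $\La$ has no strong stable connection, then $d^s<1$.
\end{lemm}

\begin{proof}
By compactness, $|\pi(y,z)|$ is bounded below on pairs with the same future and different letters at the position $-1$. Fix $x$ and let $K=\pi(x,\La^s(x))$. By Lemma~\ref{l.pi}, $|\pi(x,y)-\pi(x,z)|$ is comparable with $\la(u)$, where $u$ is the longest common ending of the pasts of $y$ and $z$.

Let $p_w$ be the maximum of $\pi(x,\cdot)$ on the stable cylinder of $w$, and let $I_w=[p_w+\varepsilon\la(w),p_w+2\varepsilon\la(w)]$. For a small fixed $\varepsilon$, each point of $I_w$ is at distance between $\varepsilon\la(w)$ and $2\varepsilon\la(w)$ from $K$. If $I_w$ meets $I_{w'}$, then $\la(w)$, $\la(w')$ and $\la(u)$ are comparable, where $u$ is the longest common ending of $w$ and $w'$. So $w$ and $w'$ differ from $u$ by boundedly many letters, and the intervals $I_w$ have bounded overlap.

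Taking one $x$ in each rectangle, we get $\sum_w\la(w)<\infty$. By submultiplicativity, the pressure of $\log\|Df|_{E^{ws}}\|$ is negative.
\end{proof}

\section{Counting the branches near a strong stable leaf}\label{s.count}

In this section $f$ is smooth and $d^s<1$. We put
$$X(x,r)=\{y\in\La^s(x):\ |\pi(x,y)|\leq r\}.$$

\subsection{A family of local translations}

Choose for each rectangle a unit vector $e$ such that $|\xi(x)e|\geq1/2$ on that rectangle. For a word $w$ of length $\ell\geq 2$, let $e_w$ be the vector of its second letter. Let $\chi_w$ be a smooth function equal to $1$ on the $e^{-C\ell}$-neighborhood of the points whose future begins with $w$. We take these functions with disjoint supports and $C^3$-norms at most $e^{C\ell}$, and we set
\begin{equation}\label{e.family}
g_t=f+\sum_w t_w\chi_we_w,\qquad |t_w|\leq e^{-A\ell}.
\end{equation}
For a large constant $A$, the map $g_t$ is $e^{-\ell}$-close to $f$ in the $C^3$-topology. Moreover the $\chi_w$ are locally constant on the $e^{-C\ell}$-neighborhood of $\La_{g_t}$, after increasing $C$.

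The translation applied to a point depends only on its future. So two points in the same local stable set receive the same translations at all non-negative times. We say that $w$ \emph{occurs in $x$ at the position $n$} if the future of $f^nx$ begins with $w$.

\begin{lemm}\label{l.derivative}
Let $y\in\La^s(x)$, and assume that $w$ does not occur in $x$ at any position in $[-m,m]$. Then, for $g=g_t$,
$$\frac{\partial\pi(x,y)}{\partial t_w}=\kappa(x,y)\sum_{j}a_{j-1}(g^{1-j}y)\;\xi(g^{1-j}y)e_w+O(\theta^m),$$
where the sum is over the $j\geq1$ such that $w$ occurs in $y$ at the position $-j$. The constants do not depend on $\ell$.
\end{lemm}

\begin{proof}
Write $x_n=g^nx$, $y_n=g^ny$, $\xi_n=\xi(x_n)$, and use a dot for $\partial/\partial t_w$. By domination, the lines $\RR\xi(x)$ form a hyperbolic set for the action of $g$ on the projectivized cotangent bundle. Hence $(\dot x_n,\dot\xi_n)$ is the bounded solution of a hyperbolic linear recurrence, whose forcing term is bounded and vanishes where $w$ does not occur. This gives
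$$|\dot x_n|+|\dot\xi_n|\leq C\sum\theta^{|n-k|},$$
summed over the positions $k$ where $w$ occurs in $x$. Likewise $|\dot y_n|\leq C$.

We first differentiate~\eqref{e.series}. For $n\geq0$ the translations cancel, so $v_{n+1}=f(y_n)-f(x_n)$, and $Dg=Df$ at these points. Thus
$$\dot v_{n+1}=Df(x_n)\dot v_n+\big(Df(y_n)-Df(x_n)\big)\dot y_n.$$
The sequence $\dot v_n$ is bounded and the last term is $O(\theta^n)$, so hyperbolicity gives $|\dot v_n|\leq C\theta^n$. The derivative of $v_{n+1}-Df(x_n)v_n$ is $O(|v_n||\dot v_n|+|v_n|^2)$, and $|\dot a_n/a_n|\leq Cn$. It follows that $|\dot\pi-\dot\pi_n|\leq C\theta^n$.

For $0\leq n\leq m/2$, the hypothesis gives $|\dot x_n|+|\dot\xi_n|\leq C\theta^{m/2}$ and
$$\dot y_n=Dg^n(y)u+O(\theta^{m/2}),\qquad u=\sum_jDg^{j-1}(g^{1-j}y)P^se_w,$$
where $P^s$ is the projection on $E^s$ along $E^u$. Therefore
\begin{align*}
\dot\pi_n&=a_n(x)^{-1}\xi_nDg^n(y)u+O(e^{Cn}\theta^{m/2})\\
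&=\kappa(x,y)\,\xi(y)u+O(\theta^n+e^{Cn}\theta^{m/2}).
\end{align*}
We conclude by taking for $n$ a small multiple of $m$.
\end{proof}

\subsection{Transversality}

Given a constant $B$, we consider the following property.
\begin{description}
\item[$\cP(\ell)$] For each $x$, the pasts of the points of $X(x,e^{-B\ell})$ have at most $\ell^2$ different endings of length $\ell$.
\end{description}

\begin{prop}\label{p.transverse}
There are constants $B,B'$ such that, for each large $\ell$, the family~\eqref{e.family} contains a map $g_t$ for which $\cP(\ell)$ holds on the whole $C^2$-ball of radius $e^{-B'\ell}$ around $g_t$. The constants and the lower bound on $\ell$ are uniform on a $C^3$-neighborhood of $f$.
\end{prop}

\begin{proof}
Put $\varepsilon=2e^{-B\ell}$. By Lemma~\ref{l.pi}(3), it suffices to obtain the property for $g_t$ with the radius $\varepsilon$. We choose the $t_w$ independently and uniformly. We will fix an integer $q$, then $m=A'\ell$ with $A'$ large, and then $B$.
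\medskip

\noindent\emph{Selecting independent points.}
Assume that the property fails. There are then more than $\ell^2$ points $y_k\in X(x,\varepsilon)$ whose pasts end with different words $w_k$ of length $\ell$. Discard the words which occur in $x$ at a position in $[-m,m]$. Discard also those having a period at most $p_0$, a large constant. This removes $O(\ell)$ points.

Each $y_k$ contains at most $m$ words of length $\ell$ at the positions in $[-m,-1]$. A graph of average degree at most $2m$ has an independent set containing a proportion $1/(2m+1)$ of its vertices. So, for large $\ell$, we can keep $q$ points $y_1,\dots,y_q$ such that $w_j$ does not occur in $y_k$ at these positions when $j\neq k$. We call a tuple $(x,y_1,\dots,y_q)$ with all these combinatorial properties \emph{independent}.
\medskip

\noindent\emph{The estimate for one tuple.}
Fix an independent tuple. By Lemma~\ref{l.derivative}, the off-diagonal entries of the matrix $(\partial\pi(x,y_k)/\partial t_{w_j})$ are $O(\theta^m)$. In a diagonal entry, the first term of the sum has index $j\leq\ell$, and consecutive indices differ by more than $p_0$. So the first term dominates, and the entry has modulus at least $e^{-C\ell}$.

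For large $A'$, the matrix is thus uniformly diagonally dominant on the whole cube of parameters. When the other parameters are fixed, the map $(t_{w_k})_k\mapsto(\pi(x,y_k))_k$ multiplies distances by at least $e^{-C\ell}$. To see this, follow along a segment the coordinate whose parameter varies most. Hence
\begin{equation}\label{e.proba}
\operatorname{Prob}\big(|\pi(x,y_k)|\leq C\varepsilon\text{ for all }k\big)\leq(e^{C\ell}\varepsilon)^q.
\end{equation}

\noindent\emph{Counting the tuples.}
Record the first $C|\log\varepsilon|$ letters of the common future. For each of the $q+1$ points, record also the shortest ending $u$ of its past with $\la(u)\leq\varepsilon$, where $\la$ is computed for $f$. These words have length $O(B\ell)$, so their sizes for $f$ and $g_t$ are comparable when $\ell$ is large. By~\eqref{e.words} there are at most $C^{q+1}\varepsilon^{-C_0-(q+1)d}$ records, with $C_0$ independent of $q$ and $B$.

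Fix one tuple for each record. If $B$ is large compared with $A'$, independence depends only on the record. By Lemma~\ref{l.pi}, if a tuple satisfies $|\pi(x,y_k)|\leq\varepsilon$, then the fixed tuple with the same record satisfies this with $C\varepsilon$. Choose $q$ so that $C_0+(q+1)d\leq q-1$, which is possible since $d<1$. By~\eqref{e.proba}, the property fails with probability at most $e^{Cq\ell}\varepsilon$. This is less than $1$ for large $B$.
\end{proof}

\subsection{Covering numbers}

Let $M(r)$ be the smallest integer such that every $X(x,r)$ is covered by $M(r)$ stable cylinders of size at most $r$. Subdividing these cylinders and using~\eqref{e.words}, we get for $r\leq R$:
\begin{equation}\label{e.cover}
X(x,R)\text{ is covered by }C\,M(R)\,(R/r)^d\text{ stable cylinders of size at most }r.
\end{equation}

\begin{lemm}\label{l.cover}
\begin{enumerate}
\item If $\cP(\ell)$ holds, then $M(r)\leq e^{C\ell}r^{-C(\log\ell)/\ell}$ for all $r\leq1$.
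\item If $\cP(\ell),\cP(\ell^2),\dots,\cP(\ell^7)$ hold, then $M(r)\leq\ell^{C\ell}$ for $e^{-2\ell^8}\leq r\leq1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider a stable cylinder which meets $X(x,r)$ at a point $y$, and let $w$ be its word, of length $n$. By Lemma~\ref{l.pi}, $f^{-n}$ maps its intersection with $X(x,r)$ into $X(f^{-n}y,Cr/\la(w))$. If $\la(w)\geq Ce^{B\ell}r$, then by $\cP(\ell)$ at most $\ell^2$ extensions of $w$ by $\ell$ letters meet $X(x,r)$.

Start from the empty word. After at most $1+C|\log r|/\ell$ such extensions, the size is less than $Ce^{B\ell}r$. We then add $C\ell$ letters in all possible ways. This proves the first item.

For the second item, use $\cP(\ell^7)$ until the size is less than $Ce^{B\ell^7}r$, then $\cP(\ell^6)$, and so on. Each of the seven stages needs at most $C\ell$ extensions, and each extension multiplies the number of cylinders by at most $\ell^{14}$.
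\end{proof}

\section{Approximation by affine horseshoes}\label{s.affine}

We prove Theorem~\ref{t.affine}. We may assume that $f$ is smooth, and we take $d\in(\max(d^s,d^u),1)$. Fix $\gamma>0$ such that $(1-\gamma)(1+\alpha)>1$, and $0<\eta<\gamma(1-d)$.

Apply Proposition~\ref{p.transverse} with a large $\ell$, and then to the inverse map with a much larger $\ell$. After this small perturbation, Lemma~\ref{l.cover} gives $M(r)=O(r^{-\eta})$, both for $f$ and for $f^{-1}$. The map $f$ is now fixed. For small $\rho$ we put $R=\rho^{1-\gamma}$, so that
\begin{equation}\label{e.R}
R^{1+\alpha}=o(\rho).
\end{equation}

\subsection{Small separated pieces}

Two points belong to the same \emph{$\rho$-component} of $\La$ if they are joined by a finite sequence in $\La$ with steps at most $\rho$. Different $\rho$-components are more than $\rho$ apart.

\begin{lemm}\label{l.component}
For small $\rho$, each $\rho$-component has diameter at most $R$.
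\end{lemm}

\begin{proof}
Fix $x\in\La$, and let $P^s,P^u$ be the projections associated with $E^s(x)\oplus E^u(x)$. For $z\in\La\cap B(x,2R)$, let $z'$ be the point with the past of $z$ and the future of $x$. It belongs to $X(x,CR)$, and by H\"older continuity of the bundles
$$P^s(z-x)=z'-x+O(R^{1+\alpha}).$$
By~\eqref{e.cover} and~\eqref{e.R}, the vectors $P^s(z-x)$ are covered by $O(\rho^{-\eta}(R/\rho)^d)$ balls of radius $C\rho$. The sum of their diameters is $O(\rho^{1-\eta-\gamma d})=o(R)$.

Thus $P^s(z-x)=o(R)$ along any sequence in $\La\cap B(x,2R)$ which starts at $x$ and has steps at most $\rho$. The same holds for $P^u$. So such a sequence cannot leave $B(x,R)$.
\end{proof}

\subsection{Linearization}

Choose one point in each $\rho$-component. Extend its four-bundle splitting as a constant splitting on the $\rho/3$-neighborhood of that component.

Let $\rho'=\rho/C$, where $C$ bounds the Lipschitz constant of $f$. If $Q$ is a $\rho'$-component, then $Q$ and $f(Q)$ each lie in a single $\rho$-component. Choose $x_Q\in Q$. By Lemma~\ref{l.component}, there is a linear map $L_Q$ which sends the constant splitting near $Q$ to the constant splitting near $f(Q)$, with $\|L_Q-Df(x_Q)\|\leq CR^\alpha$.

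On the $\rho'/3$-neighborhood of $Q$, the affine map $z\mapsto f(x_Q)+L_Q(z-x_Q)$ differs from $f$ by $O(R^{1+\alpha})$, and their derivatives differ by $O(R^\alpha)$. We glue it to $f$ with a bump function supported there, equal to $1$ on the $\rho'/6$-neighborhood, and with derivative $O(1/\rho)$. The supports are disjoint. The resulting map $g$ satisfies
$$d_{C^1}(g,f)=O(R^\alpha+R^{1+\alpha}/\rho)\longrightarrow0\quad\text{as }\rho\to0.$$

The continuation $\La_g$ is at distance $O(R^{1+\alpha})=o(\rho)$ from $\La$, so $g$ is locally affine near it. The locally constant splitting is invariant over $\La_g$ and close to the initial one. It is therefore the dominated splitting of $\La_g$. Linear coordinates adapted to it end the proof of Theorem~\ref{t.affine}.\qed

\section{Removing the strong connections}\label{s.separate}

We prove Theorem~\ref{t.separate}. Let $c$ be the affine coordinate along $E^{ws}$, so that $\xi=dc$. We refine the charts and the Markov partition and rescale the coordinates. In this way $f$ acts on $c$, near each rectangle, by one affine map of slope $a$ with $|a|\leq\theta<1$. All constants now refer to this map.

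\subsection{Reduction to maps of the line}

Let $\ell$ be large. We apply Proposition~\ref{p.transverse} successively with $\ell,\ell^2,\dots,\ell^7$, using the vectors $e_w=\partial/\partial c$. Each perturbation is small enough to preserve the properties already obtained. The new map, still denoted by $f$, is $2e^{-\ell}$-close to the initial one. At a point with future $\omega$, it acts on the coordinate $c$ by
$$\varphi_\omega(c)=a(\omega)\,c+b(\omega),$$
where $a$ depends on the first letter of $\omega$ and $b$ on its first $\ell^7$ letters.

Let $\sigma$ be the shift on futures. Let $\varphi^n_\omega=\varphi_{\sigma^{n-1}\omega}\circ\dots\circ\varphi_\omega$, whose slope is $a_n(\omega)$. Let $K_\omega$ be the set of values of $c$ at the points with future $\omega$. It depends only on the first $\ell^7$ letters, and $\varphi_\omega(K_\omega)\subset K_{\sigma\omega}$. In this model $\pi(x,y)=c(y)-c(x)$. We set
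$$\rho=e^{-\ell^8},\qquad N=\ell^2,\qquad M=\ell^{C\ell},\qquad L=M^{2/(1-d)},$$
where $M$ bounds $M(r)$ for $\rho^2\leq r\leq1$, by Lemma~\ref{l.cover}. Note that $\log L=o(N)$.

\subsection{Markers}

Write $x^{(i)}$ for the future of $f^{-i}x$. We will compress the line at the times when the future belongs to the following set.

\begin{lemm}\label{l.marker}
There are $W\leq CN^3$ and a set $\cM$ of futures, determined by their first $2W+1$ letters, such that:
\begin{enumerate}
\item if $\omega\in\cM$, then $\sigma^j\omega\notin\cM$ for $1\leq j\leq N$;
\item if $x,y$ have the same future and different letters at the position $-1$, then $x^{(i)}\in\cM$ or $y^{(i)}\in\cM$ for some $1\leq i\leq2W$.
\end{enumerate}
\end{lemm}

\begin{proof}
Label each position of a two-sided sequence by the word of length $2N+1$ which starts there. A position is \emph{free} if no other position within distance $N$ has the same label.

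In each of $CN^2$ rounds, select every word of length $2N+1$ independently with probability $1/N$. A position \emph{wins} a round if its label is selected and no other position within distance $N$ has a selected label. A free position wins a given round with probability at least $1/(20N)$. There are only $e^{O(N)}$ possible surroundings of a position. So we can fix the selections in such a way that every free position of every sequence wins some round.

Go through the rounds in order, and mark each winner which is not within distance $N$ of an earlier mark. The marks are more than $N$ apart, and every free position is within distance $N$ of a mark. Whether a position is marked depends only on the letters within distance $W\leq CN^3$, where we take $W\geq N$. Let $\cM$ be the set of futures in which the position $W$ is marked. The first item is clear.

For the second item, it suffices to show that the position $-1$ is free in $x$ or in $y$. Denote the letters of $x,y$ by $x_n,y_n$. If it is free in neither, the two labels at $-1$ have periods $p,p'\leq N$. Then
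$$x_{-1}=x_{p-1}=y_{p-1}=y_{p+p'-1}=x_{p+p'-1}=x_{p'-1}=y_{p'-1}=y_{-1},$$
a contradiction.
\end{proof}

Fix $I\leq C\ell^6$ such that $\theta^I$ is smaller than all the numbers $|a_i(\omega)|$ with $i\leq2W$. Define
$$K^*_\omega=(\varphi^I_\omega)^{-1}(K_{\sigma^I\omega}).$$
This set contains $(\varphi^i_\omega)^{-1}(K_{\sigma^i\omega})$ for $0\leq i\leq I$. It accounts for all the branches which join $K_\omega$ during the next $I$ iterates. It depends only on the first $2\ell^7$ letters of $\omega$, which we call the \emph{name} of $\omega$.

\subsection{Choice of the target points}

Let $k\in\ZZ$. The image of $[k\rho,(k+\frac12)\rho]$ by $\varphi_\omega^I$ has length at least $\rho^2$. By~\eqref{e.cover}, the part of $K^*_\omega$ in this interval is covered by $CML^d=o(L)$ intervals of length $C\rho/L$. So there is a point $m_{\omega,k}$, depending only on $k$ and on the name of $\omega$, such that
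\begin{equation}\label{e.gap}
[m_{\omega,k}-3\rho/L,\ m_{\omega,k}+3\rho/L]\subset[k\rho,(k+\tfrac12)\rho]\setminus K^*_\omega.
\end{equation}
Let $J_{\omega,k}$ be the interval of length $\rho L^{-2}$ centered at $m_{\omega,k}$.

For $\omega\in\cM$, a \emph{competitor} of $(\omega,k)$ consists of a future $\omega'\in\cM$ and integers $k'$, $1\leq i\leq I$ and $j\geq1$ such that:
\begin{itemize}
\item[--] $\sigma^j\omega'=\sigma^i\omega$ and $(\omega',j)\neq(\omega,i)$;
\item[--] the slope of $\Phi=(\varphi^i_\omega)^{-1}\circ\varphi^j_{\omega'}$ has modulus in $[L^{-2},1]$;
\item[--] $\Phi(K_{\omega'})$ and $\Phi(J_{\omega',k'})$ both meet $[(k-5)\rho,(k+5)\rho]$.
\end{itemize}

\begin{lemm}\label{l.target}
One can choose points $p_{\omega,k}\in J_{\omega,k}$, depending only on $k$ and on the first $3\ell^7$ letters of $\omega\in\cM$, such that for every competitor
$$|p_{\omega,k}-\Phi(p_{\omega',k'})|>2\rho L^{-8}.$$
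\end{lemm}

\begin{proof}
\emph{There are at most $L^4$ competitors.} The bound on the slope gives $j\leq C\ell^6$. Fix $i$. The points with future $\sigma^i\omega$ and coordinate in $\varphi^i_\omega([(k-5)\rho,(k+5)\rho])$ are covered by $M$ stable cylinders of size at most $10\rho$. The words of these cylinders are longer than $j$, so the first $j$ letters of $\omega'$ form an ending of one of them. This leaves $CM\ell^6$ choices for $(\omega',j)$, and then $CL^2$ choices for $k'$. In total there are at most $CM\ell^{12}L^2\leq L^4$. The maps $\Phi$, the integers $k'$ and the names of the $\omega'$ are determined by $k$ and the first $3\ell^7$ letters of $\omega$.
\medskip

\noindent\emph{Competitors with the same name and with $k'=k$.} Here $j=i$ would give $\omega'=\omega$, and $j<i$ would give a slope of modulus larger than $1$. So $j>i$ and $\varphi^j_{\omega'}=\psi\circ\varphi^i_\omega$, where $\psi=\varphi^{j-i}_{\sigma^i\omega'}$. The contraction $\psi$ maps $K_{\sigma^i\omega'}=K_{\sigma^i\omega}$ into itself. Hence $\Phi$ is a $\theta$-contraction whose fixed point belongs to $K^*_\omega$. By~\eqref{e.gap}, any $p,p'\in J_{\omega,k}$ satisfy
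$$|p-\Phi(p')|\geq2(1-\theta)\rho/L-\rho L^{-2}>2\rho L^{-8}.$$
These competitors impose no condition.
\medskip

\noindent\emph{The other competitors.} For each name and each $k$, draw a list of $\ell^9$ points of $J_{\omega,k}$, independently and uniformly. Condition on all the lists except that of $(\omega,k)$. Consider the points within distance $2\rho L^{-8}$ of $\Phi(p')$, for some remaining competitor and some $p'$ in its list. They form a set of length at most $4\ell^9\rho L^{-4}\leq|J_{\omega,k}|/2$. So the list of $(\omega,k)$ contains a point outside this set, except with probability $2^{-\ell^9}$.

Competitors exist only for $|k|\leq e^{CI}/\rho$. Thus only $e^{O(\ell^8)}$ events are involved, and we can fix lists for which none of the exceptions occurs. Let $p_{\omega,k}$ be the first suitable point in its list. It avoids the whole list of each remaining competitor, hence also the point chosen from that list.
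\end{proof}

\subsection{Compression along the orbits}

For $\omega\in\cM$, let $h_\omega$ be a smooth increasing diffeomorphism of $\RR$ which, for each $k$, maps
$$[m_{\omega,k-1}+\rho/L,\ m_{\omega,k}-\rho/L]\quad\text{onto}\quad[p_{\omega,k}-\rho L^{-8},\ p_{\omega,k}+\rho L^{-8}].$$
We can require $|h_\omega-\id|\leq2\rho$ and $L^{-9}\leq h_\omega'\leq L^9$, and that $h_\omega$ depends only on the first $3\ell^7$ letters. For $\omega\notin\cM$ we set $h_\omega=\id$.

The map $h_\omega$ is far from the identity in the $C^1$-topology, so we spread it over $N$ iterates. Along the path $h_t=(1-t)\id+t\,h_\omega$ one has
$$|\partial_t\log h_t'|\leq\frac2{t+L^{-9}}+\frac2{1-t+L^{-9}}.$$
The integral of this bound over $[0,1]$ is $O(\log L)$. Cutting $[0,1]$ into $N$ pieces of equal integral gives
$$h_\omega=h^0_\omega\circ\dots\circ h^{N-1}_\omega,\qquad|h^j_\omega-\id|\leq2\rho,\qquad|\log(h^j_\omega)'|\leq\delta:=\frac{C\log L}N.$$
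Note that $\delta\to0$ as $\ell\to\infty$.

Suppose that $\sigma^j\omega\in\cM$ for some $0\leq j<N$. This $j$ is unique, and we define
\begin{align*}
\widetilde\varphi_\omega&=\varphi_\omega\circ(\varphi^j_\omega)^{-1}\circ h^j_{\sigma^j\omega}\circ\varphi^j_\omega,\\
H_\omega&=(\varphi^j_\omega)^{-1}\circ h^{j+1}_{\sigma^j\omega}\circ\dots\circ h^{N-1}_{\sigma^j\omega}\circ\varphi^j_\omega.
\end{align*}
For the other futures, let $\widetilde\varphi_\omega=\varphi_\omega$ and $H_\omega=\id$. In all cases
\begin{equation}\label{e.conj}
H_{\sigma\omega}^{-1}\circ\widetilde\varphi_\omega\circ H_\omega=\varphi_\omega\circ h_\omega.
\end{equation}

The difference $\widetilde\varphi_\omega-\varphi_\omega$ depends only on the word $w$ formed by the first $4\ell^7$ letters of $\omega$. It is bounded by $e^{CN}\rho$, and its derivative by $C\delta$. With bump functions $\chi_w$ as in~\eqref{e.family}, for words of length $4\ell^7$, define
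$$g=f+\sum_w\chi_w\cdot(\widetilde\varphi_w-\varphi_w)(c)\,\frac{\partial}{\partial c}.$$
Then $d_{C^1}(g,f)\leq C\delta+e^{C\ell^7}\rho$, which tends to $0$ as $\ell\to\infty$. The continuation $\La_g$ is $Ce^{CN}\rho$-close to $\La$, so it stays in the region where the $\chi_w$ are locally constant. Hence $c(gx)=\widetilde\varphi_\omega(c(x))$ for each $x\in\La_g$ with future $\omega$.

\subsection{Conclusion of the proof of Theorem~\ref{t.separate}}

For $x\in\La$ with future $\omega$ and continuation $x_g$, let $\widehat c(x)=H_\omega^{-1}(c(x_g))$. This function is bounded, and~\eqref{e.conj} gives $\widehat c(fx)=\varphi_\omega\circ h_\omega(\widehat c(x))$.

Let $i\geq1$ be the smallest integer such that $x^{(i)}\in\cM$, and put $\tau(x)=|a_i(x^{(i)})|$. If there is no such integer, put $\tau(x)=0$. Summing the past displacements, we get
\begin{equation}\label{e.move}
|\widehat c(x)-c(x)|\leq C\rho\,\tau(x).
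\end{equation}
If the future $\omega$ of $x$ belongs to $\cM$, then $\tau(x)\leq\theta^N$. So $\widehat c(x)$ is within distance $\rho/L$ of $K_\omega\subset K^*_\omega$. By~\eqref{e.gap}, there is then $k$ such that
\begin{equation}\label{e.land}
|h_\omega(\widehat c(x))-p_{\omega,k}|\leq\rho L^{-8}.
\end{equation}

\begin{lemm}\label{l.injective}
If $x\neq y$ have the same future, then $\widehat c(x)\neq\widehat c(y)$.
\end{lemm}

\begin{proof}
Assume the contrary. The maps $\varphi_\omega\circ h_\omega$ are injective. So, after iterating backwards, we may assume that $x$ and $y$ differ at the position $-1$. We may also assume $\tau(x)\geq\tau(y)$.

By Lemma~\ref{l.marker} and the choice of $I$, we have $\tau(x)=|a_i(\omega)|$ with $\omega=x^{(i)}\in\cM$ and $i\leq I$. Apply~\eqref{e.land} to $f^{-i}x$. It shows that the number
$$z=(\varphi^i_\omega)^{-1}(\widehat c(x))=(\varphi^i_\omega)^{-1}(\widehat c(y))$$
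is within distance $\rho L^{-8}$ of some $p_{\omega,k}$. There are two cases.
\begin{itemize}
\item[--] Suppose $\tau(y)<L^{-2}\tau(x)$. By~\eqref{e.move}, $z$ is within distance $C\rho L^{-2}$ of the point $(\varphi^i_\omega)^{-1}(c(y))\in K^*_\omega$. This contradicts~\eqref{e.gap}.
\item[--] Otherwise $\tau(y)=|a_j(\omega')|$ with $\omega'=y^{(j)}\in\cM$. Apply~\eqref{e.land} to $f^{-j}y$: the number $z$ is within distance $\rho L^{-8}$ of $\Phi(p_{\omega',k'})$ for some $k'$, where $\Phi=(\varphi^i_\omega)^{-1}\circ\varphi^j_{\omega'}$. The point $p_{\omega',k'}$ is within distance $3\rho$ of $K_{\omega'}$. Moreover $(\omega',j)\neq(\omega,i)$, since $x$ and $y$ differ at the position $-1$. We have found a competitor of $(\omega,k)$ which contradicts Lemma~\ref{l.target}.\qedhere
\end{itemize}
\end{proof}

Thus two distinct points $x,y\in\La_g$ with the same future $\omega$ have different coordinates $c$, and
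$$|c(g^nx)-c(g^ny)|\geq e^{-\delta n}\,|a_n(\omega)|\,|c(x)-c(y)|.$$
For large $\ell$, this decay is slower than the strong stable contraction, so $y\notin W^{ss}(x)$. Any strong stable connection has an iterate whose two points share their future. Hence $\La_g$ has none.\qed

\section{Consequences}\label{s.conseq}

\subsection{The dimension criterion: proof of the Main Theorem and of Corollary~\ref{c.generic}}

Let ${\cal S}\subset\cU$ be the set where $\La_g$ has no strong connection, and ${\cal T}\subset\cU$ the set where $d^s,d^u<1$. Both are open. By Lemma~\ref{l.necessary}, applied to $g$ and $g^{-1}$, every smooth $g\in\cal S$ belongs to $\cal T$. So ${\cal S}\cap{\cal T}$ is dense in $\cal S$.

By Theorems~\ref{t.affine} and~\ref{t.separate}, the diffeomorphisms without strong stable connection are dense in $\cal T$, and they form an open set. Passing to inverses, the same holds for strong unstable connections. So ${\cal S}\cap{\cal T}$ is dense in $\cal T$.

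Properties 2 and 3 are therefore equivalent outside the boundary of the open set ${\cal S}\cap{\cal T}$, and this boundary is closed and nowhere dense. The theorem of Bonatti and Crovisier gives $1\Leftrightarrow2$. This proves the Main Theorem.
\medskip

Fix a countable basis of the manifold. For each finite union $U$ of basic sets, consider the diffeomorphisms whose maximal invariant set in $\overline U$ lies in $U$ and is a horseshoe with weak directions. They form an open set, and the Main Theorem excludes a nowhere dense subset of it. Every horseshoe with weak directions is obtained from some $U$. Baire's theorem then gives Corollary~\ref{c.generic}.\qed

\subsection{Higher regularity: proof of Proposition~\ref{p.examples}}

Both examples are affine horseshoes conjugate to a full shift, in coordinates $(s,c,u)$ of $\RR^3$.

\paragraph{Persistent connections.}
Take eleven letters $0,\dots,10$. All the branches have slope $1/100$ in $s$ and slope $12$ in $u$. On the coordinate $c$ they act by
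$$c\mapsto\frac c{12}+\frac{11\,i}{108}\quad(0\leq i\leq9),\qquad c\mapsto\frac c{12}+\frac1{24}\quad(i=10).$$
Then $d^s=d^u=\log11/\log12<1$.

For $g$ which is $C^2$-close to this map and $x\in\La_g$, let $K(x)$ be the image by $\pi(x,\cdot)$ of the points of $\La^s(x)$ whose past avoids the letter $10$. By Lemma~\ref{l.pi}(1), it is the union of ten affine images of sets $K(x')$. For the model, their convex hulls have length $9/108$ and are separated by gaps of length $2/108$. By Lemma~\ref{l.pi}(3) this remains approximately true for $g$, uniformly in $x$. So every $K(x)$ has thickness at least $4$.

Now consider the pasts which end with the letter $0$, and those which end with the letter $10$, all the earlier letters being different from $10$. Their images by $\pi(x,\cdot)$ are two Cantor sets of thickness at least $4$. Up to a common translation, their convex hulls are close to $[0,\frac1{12}]$ and $[\frac1{24},\frac18]$. Newhouse's gap lemma (see~\cite{PT}) states that two Cantor sets intersect if the product of their thicknesses exceeds $1$ and their hulls overlap without being nested. Hence $\La_g$ has a strong stable connection.

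\paragraph{No smooth surface.}
Take two letters $i=0,1$, acting by $(s,c)\mapsto(s/4+i,\ c/3+i)$. The coordinate $c$ determines the past. So there is no strong connection, and every nearby $g$ has a center surface.

Let $p$ be the fixed point with letters $0$. Let $y$ be the point whose only letter $1$ is at the position $-1$. For $g$ at small $C^2$-distance $\varepsilon$, let $\mu\approx1/4$ and $\nu\approx1/3$ be the stable eigenvalues at $p$. Let $s_n,c_n$ be the corresponding components of $g^ny-p$. Then
$$s_{n+1}=\mu s_n+O(\varepsilon\nu^{2n}),\qquad c_{n+1}=\nu c_n+O(\varepsilon\nu^{2n}).$$
Since $\nu^2<\mu$, both $s_n/\mu^n$ and $c_n/\nu^n$ have limits close to $1$.

A surface containing $\La_g$ is tangent at $p$ to $E^{ws}\oplus E^u$, because both lines are limits of secants of $\La_g$. If it were $C^2$, we would have $s_n=O(\nu^{2n})$, a contradiction.\qed

\end{document}
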